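\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SHam}{\mathcal{S}_{\mathrm{Ham}}(\Delta)}
\newcommand{\Span}{\operatorname{Span}}

\begin{document}
\title[Line segments and chambers]{On line segments and the chambers of a Hamiltonian torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The momentum polytope of a Hamiltonian torus action is divided into chambers by the critical values of the momentum map. Mol recently proved that the faces of these chambers form a polyhedral complex, and that their relative interiors are the strata of a canonical stratification. We give a short proof of this, for every connected Hamiltonian $T$-space with a momentum map that is proper into a convex set. It rests on one observation: a limit of line segments, each lying in a stratum, lies in a stratum once its endpoints are removed. This is checked in a single normal form chart, and it yields both the convexity of the strata and the way their closures fit together. No fans are needed.
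\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a torus $T$ act on a compact connected symplectic manifold $(S,\omega)$ with momentum map $\mu:S\to\ft^*$. By the convexity theorem of Atiyah \cite{At82} and Guillemin and Sternberg \cite{GS82}, the image $\Delta:=\mu(S)$ is a convex polytope. For a toric manifold the critical values of $\mu$ make up the boundary of $\Delta$, but in general they also run through its interior and cut it into pieces. Call $x\in\Delta$ a \textbf{relative regular value} if it is a regular value of the map from $S$ to the affine hull of $\Delta$ defined by $\mu$. A \textbf{chamber} is the closure in $\Delta$ of a connected component of the set of such values.

\begin{theorem}[Folklore; {\cite[Theorem 1.1]{Mol26}}]\label{thm:folklore}
Each component of the set of relative regular values is convex and open in $\Delta$. The chambers are convex polytopes, and the collection of all their faces is a polyhedral complex.
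\end{theorem}

The convexity assertion goes back to \cite{GS89}, and there are counterparts in geometric invariant theory \cite{DolHu98,Res00,Thad96}. Liu \cite{Liu26} proved that the chambers of a proper momentum map are convex and locally polyhedral. The full statement was proved by Mol \cite{Mol26}, who also identified the faces. In earlier work (recalled in \cite[Section 3.1]{Mol26}) Mol had constructed a stratification $\SHam$ of $\Delta$, over whose strata $\mu$ is equivariantly locally trivial. It is characterized by the fact that the stratum through $x$ is a connected open subset of $x+L_x$, where
\begin{equation}\label{eq:L}
L_x:=\bigcap_{p\in\mu^{-1}(x)}E_p,\qquad E_p:=\operatorname{Im}(\mathrm{d}\mu_p)=\ft_p^0,
\end{equation}
and $\ft_p^0$ is the annihilator of the isotropy Lie algebra at $p$; see \cite[(3.1)]{Mol26}.

\begin{theorem}[{\cite[Theorem 1.3]{Mol26}}]\label{thm:comparison}
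A subset of $\Delta$ is a stratum of $\SHam$ if and only if it is the relative interior of a face of a chamber.
\end{theorem}

The purpose of this paper is to give a simpler proof of these two theorems, including their non-compact versions \cite[Theorems 3.1 and 3.2]{Mol26}.

Both earlier arguments begin by determining the local picture exactly. Liu computes the chambers of each local model, intersects them along a fiber of $\mu$, and applies a local-to-global theorem of Cel \cite{Cel98}. Mol forms a common refinement of the Gelfand-Kapranov-Zelevinsky (GKZ) fans of the slice representations along a fiber, shows that this fan models $\SHam$, and proves a correspondence between stratifications modelled on fans and chamber decompositions. We replace all of this by the following \emph{segment property} of $\SHam$.

\begin{quote}
\emph{If segments $[x_k,y_k]$, each contained in a stratum, converge to a segment $[x,y]\subset\Delta$, then the open segment $]x,y[$ is contained in a stratum.}
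\end{quote}

The reason is easy to state. Let $p$ lie over a point of $]x,y[$. Near $\mu(p)$, and modulo $E_p$, each $[x_k,y_k]$ is trapped in one of finitely many simplicial cones with apex $\mu(p)$, and hence so is $[x,y]$. But no segment in a simplicial cone can run through the apex, so $y-x\in E_p$. The theorems follow from the segment property by elementary convex geometry.

From symplectic geometry we use only the local normal form and the convexity theorem (with the openness of $\mu$ onto its image), on which \cite{Liu26,Mol26} rely as well. No result of those two papers is assumed, and we include a direct construction of $\SHam$. The local triviality of $\mu$ over the strata and the results of \cite{Mol26} on K\"ahler manifolds are neither used nor reproved.

\medskip
\noindent\textbf{\underline{Outline of the paper:}}
Section \ref{sec:convex} is about convex geometry only. It shows that a stratification with the segment property comes from a chamber decomposition. In Section \ref{sec:ham} we state the general theorems, construct $\SHam$, and verify the segment property. A reader who takes the existence of $\SHam$ as known, as is done in \cite{Mol26}, can skip Section \ref{sec:construction}.

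\medskip
\noindent\textbf{\underline{Acknowledgements:}}
The theorems, the stratification, and the notion of a locally polyhedral chamber decomposition are taken from \cite{Mol26}. Two steps of the proof also have predecessors. Carath\'eodory's theorem, and the observation that a simplicial cone of weights meets the set of regular values in an open and closed subset, appear in the proof of \cite[Lemma 3.4]{Liu26}. Our trapping argument extends that observation to strata of any dimension. Proving convexity by moving one endpoint of a segment is the idea of \cite[Theorem 2.2]{Mol26}, where it is credited to Meinrenken. What is added here is the segment property, its direct verification, and its use to obtain the face structure.

\section{Affine stratifications with the segment property}\label{sec:convex}

Let $X$ be a subset of a finite-dimensional real vector space $V$. Throughout, a bar denotes closure in $X$. In this section we prove the following, after explaining its terms.

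\begin{theorem}\label{thm:general}
Suppose that $X$ is convex and locally compact, and let $\cS$ be an affine stratification of $X$ with the segment property. Let $\Sigma\in\cS$.
\begin{itemize}
\item[(a)] The stratum $\Sigma$ is convex.
\item[(b)] Its closure $\overline{\Sigma}$ is locally polyhedral, and is a polytope if it is compact.
\item[(c)] The members of $\cS(\overline{\Sigma})$ are the strata of $\cS$ contained in $\overline{\Sigma}$.
\item[(d)] The closures of the strata of $\cS$ form a locally polyhedral chamber decomposition of $X$, with associated stratification $\cS$.
\end{itemize}
\end{theorem}

\subsection{Stratifications, segments and decompositions}
A subset of $V$ is \textbf{relatively open} if it is open in its affine hull. An \textbf{affine partition} of $X$ is a partition into connected relatively open sets, called strata. We write $\Sigma_x$ for the stratum through $x$ and $L_x$ for its tangent space, so that $\Sigma_x$ is open in $x+L_x$. An \textbf{affine stratification} is an affine partition that is locally finite in $X$ and satisfies the frontier condition: the closure of each stratum is a union of strata.

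\begin{lemma}\label{lem:tangent}
For affine partitions of $X$, the following hold.
\begin{itemize}
\item[(a)] A segment in $X$ whose direction belongs to $L_x$ at each of its points $x$ lies in a single stratum.
\item[(b)] Two affine partitions with the same tangent spaces $L_x$ are equal.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $C\subset X$ is connected and that $C\subset x+L_x$ for all $x\in C$. Then every stratum meets $C$ in an open subset of $C$, so $C$ lies in one stratum. For (a), let $C$ be the segment. For (b), let $C$ be a stratum of the other partition.
\end{proof}

\begin{definition}\label{def:segment}
An affine stratification of a convex set $X$ has the \textbf{segment property} if the following holds. Whenever $x_k\to x$ and $y_k\to y$ in $X$, with $x\neq y$ and with each $[x_k,y_k]$ contained in a stratum, the open segment $]x,y[$ is contained in a stratum.
\end{definition}

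\begin{example}
The property fails if some stratum is an L-shaped region in the plane, because segments in that region converge to a segment through its inner corner. It also fails if a stratum is an open square with a point stratum in the middle of an edge, because that edge is a limit of segments in the square. So it excludes both non-convex strata and subdivided faces.
\end{example}

The remaining terms are those of \cite[Section 2.1]{Mol26}. A set $P\subset V$ is \textbf{locally polyhedral} if near each $x\in P$ it agrees with $x+\sigma_x$ for some polyhedral cone $\sigma_x$. The minimal face of this cone is the linear subspace
\[
F_x(P)=\{v\in V\mid x+tv\in P\text{ for all }t\in\R\text{ close to }0\},
\]
and $\cS(P)$ denotes the partition of $P$ into the connected components of the level sets of $x\mapsto F_x(P)$. For a polytope, its members are the relative interiors of the faces.

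For $y\in P$ near $x$, we have $F_y(P)=F_x(P)$ if and only if $y\in x+F_x(P)$. Indeed, $y-x\in F_y(P)$ because $\sigma_x$ is a cone, and $\sigma_x$ is invariant under translation by $F_x(P)$. Thus $\cS(P)$ is an affine partition with tangent spaces $F_x(P)$.

\begin{definition}[{\cite[Definition 2.6]{Mol26}}]\label{def:decomposition}
A \textbf{locally polyhedral chamber decomposition} of $X$ is a locally finite cover $\cP$ of $X$ by non-empty locally polyhedral subsets such that:
\begin{itemize}
\item[(i)] if $P\in\cP$ and $\Sigma\in\cS(P)$, then $\overline{\Sigma}\in\cP$;
\item[(ii)] if $P,P'\in\cP$ meet, then $P\cap P'=\overline{\Sigma}$ for some $\Sigma\in\cS(P)\cap\cS(P')$.
\end{itemize}
Its \textbf{associated stratification} is $\bigcup_{P\in\cP}\cS(P)$.
\end{definition}

When $\cP$ consists of polytopes, (i) and (ii) are the axioms of a polyhedral complex.

\subsection{From the segment property to decompositions}

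\begin{proof}[Proof of Theorem \ref{thm:general}]
(a) Fix $x\in\Sigma$ and let $C:=\{y\in\Sigma\mid[x,y]\subset\Sigma\}$. This set contains $x$. It is open in $\Sigma$, because $\Sigma$ is relatively open and segments are compact. If $y\in\Sigma\setminus\{x\}$ is a limit of points of $C$, then $]x,y[$ lies in one stratum by the segment property. That stratum is $\Sigma$, since $\Sigma$ contains the points of $]x,y[$ near $x$. So $C$ is also closed in $\Sigma$, and hence $C=\Sigma$.

It follows that $P:=\overline{\Sigma}$ is convex and that every segment in $P$ is a limit of segments in $\Sigma$. By the segment property once more,
\begin{equation}\label{eq:chord}
]y,y'[\ \text{ lies in a single stratum, for all distinct }y,y'\in P.
\end{equation}

(b) Let $Q\subset V$ be a closed cube such that $P\cap Q$ is compact. By local finiteness and the frontier condition, $P\cap Q$ is a finite union of sets $\Sigma'\cap G$, with $\Sigma'\subset P$ a stratum and $G$ the relative interior of a face of $Q$. These sets are relatively open, so any of them that contains an extreme point of $P\cap Q$ is a single point. Thus the compact convex set $P\cap Q$ has finitely many extreme points. Being their convex hull \cite[Corollary 18.5.1]{Roc70}, it is a polytope. By local compactness this applies to a small cube centered at any point of $P$, so $P$ is locally polyhedral. If $P$ is compact, it applies to a cube containing $P$.

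(c) Let $x\in P$. Then $L_x\subset F_x(P)$ because $\Sigma_x\subset P$, and $F_x(P)\subset L_x$ by \eqref{eq:chord}. Now apply Lemma \ref{lem:tangent}(b) to the two affine partitions of $P$.

(d) The closures form a locally finite cover because the strata do. Given (b) and (c), only condition (ii) remains to be checked. Let $P$ and $P'$ be closures of strata that meet, and take $x$ in the relative interior of the convex set $R:=P\cap P'$. By the frontier condition $\overline{\Sigma_x}\subset R$, and by (c) the stratum $\Sigma_x$ belongs to $\cS(P)\cap\cS(P')$. For any $y\in R\setminus\{x\}$ there is a $y'\in R$ with $x\in\,]y,y'[$. By \eqref{eq:chord} this open segment lies in $\Sigma_x$, so $y\in\overline{\Sigma_x}$. Hence $R=\overline{\Sigma_x}$.
\end{proof}

\section{The chambers of a momentum map}\label{sec:ham}

From now on $\mu:(S,\omega)\to\ft^*$ is a connected Hamiltonian $T$-space, not necessarily compact. We assume that $\Delta:=\mu(S)$ lies in a convex subset of $\ft^*$ into which $\mu$ is proper. In particular, $\mu:S\to\Delta$ is proper. Closures are taken in $\Delta$, and $E_p$ and $L_x$ are as in \eqref{eq:L}. We prove the following general forms of Theorems \ref{thm:folklore} and \ref{thm:comparison}.

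\begin{theorem}[{\cite[Theorem 3.1]{Mol26}}]\label{thm:decomposition}
Each component of the set of relative regular values is convex and open in $\Delta$. Each chamber $P$ is locally polyhedral, and the members of $\cS(P)$ are convex. As $P$ runs over the chambers, the closures of these members form a locally polyhedral chamber decomposition $\cP_{\mathrm{Ham}}(\Delta)$ of $\Delta$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{Mol26}}]\label{thm:strata}
The stratification associated to $\cP_{\mathrm{Ham}}(\Delta)$ is $\SHam$.
\end{theorem}

\subsection{Background on momentum maps}
We use two standard results.

\medskip
\noindent\textbf{The convexity theorem} \cite[Theorem 30]{BjKa10}. \emph{Under the above assumptions, $\Delta$ is convex and $\mu:S\to\Delta$ is an open map.}

\medskip
In particular, $\Delta$ is locally compact.

\medskip
\noindent\textbf{The local normal form} \cite{GS84,Mar85}. \emph{For each $p\in S$ there are vectors $\alpha_1,\dots,\alpha_n\in\ft^*$ and local coordinates $(\theta,a,z)\in\R^d\times E_p\times\C^n$, centered at $p$, in which}
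\begin{equation}\label{eq:normalform}
\mu(\theta,a,z)=\mu(p)+a+\sum_{i=1}^n|z_i|^2\alpha_i.
\end{equation}

This is the usual model $T\times_{T_p}(\ft_p^0\times\C^n)$, trivialized by a local section of $T\to T/T_p$. Up to normalization, the $\alpha_i$ are lifts to $\ft^*$ of the weights of the symplectic slice representation. We refer to such coordinates as a \textbf{chart at $p$}. Differentiating \eqref{eq:normalform} at a point $q=(\theta,a,z)$ of the chart gives
\begin{equation}\label{eq:image}
E_q=E_p+\Span\{\alpha_i\mid z_i\neq0\}.
\end{equation}

\subsection{A direct construction of the stratification}\label{sec:construction}
The following is due to Mol. We include a proof to keep the paper self-contained.

\begin{proposition}\label{prop:existence}
There is a unique affine partition of $\Delta$ with the tangent spaces $L_x$ of \eqref{eq:L}, and it is an affine stratification.
\end{proposition}

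By uniqueness, this partition is the stratification $\SHam$ of the introduction.

\begin{proof}
Uniqueness is Lemma \ref{lem:tangent}(b). Given $x\in\Delta$, cover the compact fiber $\mu^{-1}(x)$ by charts at finitely many of its points $p_1,\dots,p_m$. By properness, these charts cover $\mu^{-1}(U)$ for some open ball $U$ around $x$. By \eqref{eq:image},
\begin{equation}\label{eq:semicontinuity}
L_x=E_{p_1}\cap\dots\cap E_{p_m}\subset L_y\qquad\text{for all }y\in\Delta\cap U.
\end{equation}

\emph{Existence.} For small $a\in L_x$, the point $q=(0,a,0)$ of the chart at $p_j$ lies over $x+a$ and has $E_q=E_{p_j}$. With \eqref{eq:semicontinuity}, this gives $x+a\in\Delta$ and $L_{x+a}=L_x$. So for every affine subspace $A$, the set $\{x\in\Delta\mid x+L_x=A\}$ is open in $A$. The components of these sets form the required partition.

\emph{The frontier condition.} Let $\Sigma$ be a stratum with $x\in\overline{\Sigma}$. Since $\mu$ is open onto $\Delta$, there are points $q_k\to p_1$ with $x_k:=\mu(q_k)\in\Sigma$. For small $a\in L_x$ and large $k$, translating the $E_{p_1}$-coordinate of $q_k$ shows that $[x_k,x_k+a]\subset\Delta\cap U$. This segment lies in $\Sigma$ by \eqref{eq:semicontinuity} and Lemma \ref{lem:tangent}(a), so $x+a\in\overline{\Sigma}$. Thus $\overline{\Sigma}$ meets each stratum in an open and closed subset of that stratum, and is therefore a union of strata.

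\emph{Local finiteness.} By \eqref{eq:normalform} and \eqref{eq:image}, only finitely many affine subspaces $\mu(q)+E_q=x+E_q$ occur for $q\in\mu^{-1}(U)$. Choose affine functions $f_1,\dots,f_N$ such that each of these subspaces is the common zero set of some of them. Suppose that each $f_i$ has the same sign ($-$, $0$ or $+$) at two points $y,y'\in\Delta\cap U$. Then the signs are constant along $[y,y']\subset\Delta\cap U$, so any of the subspaces that meets this segment contains it. Hence $y'-y\in E_q$ for all $q$ over the segment, and $\Sigma_y=\Sigma_{y'}$ by Lemma \ref{lem:tangent}(a). So at most $3^N$ strata meet $U$.
\end{proof}

\subsection{The segment property and proof of the main theorems}
We now come to the main step.

\begin{proposition}\label{prop:segment}
The stratification $\SHam$ has the segment property.
\end{proposition}

\begin{proof}
Let $x_k\to x$ and $y_k\to y$ be as in Definition \ref{def:segment}. By Lemma \ref{lem:tangent}(a), it suffices to show that $y-x\in E_p$ whenever $\mu(p)\in\,]x,y[$. Fix such a point $p$ and a chart at $p$. After adding a constant to $\mu$, we may assume that $\mu(p)=0$.

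For each (possibly empty) $I\subset\{1,\dots,n\}$ such that the family $(\alpha_i)_{i\in I}$ is linearly independent modulo $E_p$, consider the closed cone
\[
K_I:=E_p+\sum_{i\in I}\R_{\geq0}\,\alpha_i.
\]
By independence, $K_I\cap(-K_I)=E_p$. Carath\'eodory's theorem says that a non-negative combination of vectors is a non-negative combination of linearly independent ones among them \cite[Corollary 17.1.2]{Roc70}. Applied in $\ft^*/E_p$, it shows that the cones $K_I$ cover the image of the chart under $\mu$. Since $\mu$ is open onto $\Delta$, they cover $\Delta\cap B$ for some open ball $B$ around $0$.

Each $u\in K_I$ has a unique expression $u=a+\sum_{i\in I}c_i\alpha_i$ with $a\in E_p$ and $c_i\geq0$, and $a$ and the $c_i$ depend linearly on $u$. Put $c_i:=0$ for $i\notin I$. There are finitely many $I$, so after shrinking $B$ the point $(0,a,(\sqrt{c_1},\dots,\sqrt{c_n}))$ belongs to the chart for all $I$ and all $u\in K_I\cap B$. This point lies over $u$, so \eqref{eq:image} gives
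\begin{equation}\label{eq:trap}
L_u\subset E_p+\Span\{\alpha_i\mid c_i>0\}\qquad\text{for all }u\in K_I\cap B.
\end{equation}

We claim that any segment $\ell\subset B$ that lies in a stratum lies in one of the cones $K_I$. Choose $I$ such that $\ell\cap K_I$ is non-empty. This set is closed in $\ell$. If $u$ belongs to it, then $\ell\subset u+L_u$. So by \eqref{eq:trap}, moving from $u$ along $\ell$ changes only $a$ and those $c_i$ that are strictly positive, and a small such move stays in $K_I$. Thus $\ell\cap K_I$ is also open in $\ell$, which proves the claim.

By restricting all the segments to a common smaller parameter interval, we may assume that $[x,y]\subset B$, still with $0\in\,]x,y[$. Then $[x_k,y_k]\subset B$ for large $k$. By the claim, some $K_I$ contains infinitely many of these segments, and hence it contains $x$ and $y$. As $x$ is a negative multiple of $y$, both lie in $K_I\cap(-K_I)=E_p$. So $y-x\in E_p$.
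\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:decomposition} and \ref{thm:strata}]
Let $A$ be the affine hull of $\Delta$. By \eqref{eq:L}, a point $x\in\Delta$ is a relative regular value exactly when $x+L_x=A$, that is, when $\Sigma_x$ is open in $A$. The strata that are open in $A$ are connected and disjoint, so they are the components of the set of relative regular values, and their closures are the chambers.

The other strata form a locally finite family of sets of lower dimension. Since $\Delta$ is convex, each of its non-empty open subsets has non-empty interior in $A$, and therefore meets a stratum that is open in $A$. By local finiteness the chambers thus cover $\Delta$, and by the frontier condition every stratum is contained in a chamber.

By Propositions \ref{prop:existence} and \ref{prop:segment}, Theorem \ref{thm:general} applies to $\SHam$. By its parts (b) and (c), the chambers $P$ are locally polyhedral, and the members of the partitions $\cS(P)$ are precisely the strata of $\SHam$. Parts (a) and (d) give the remaining assertions.
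\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:folklore} and \ref{thm:comparison}]
If $S$ is compact, then $\mu$ is proper into $\ft^*$ and each chamber $P$ is compact. By Theorem \ref{thm:general}(b) it is a polytope, so $\cS(P)$ consists of the relative interiors of its faces. Hence $\cP_{\mathrm{Ham}}(\Delta)$ is the collection of faces of the chambers, and Theorems \ref{thm:decomposition} and \ref{thm:strata} become the desired statements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At82} M.~F. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{BjKa10} C.~Bjorndahl and Y.~Karshon, \emph{Revisiting Tietze-Nakajima: local and global convexity for maps}, Canad. J. Math. \textbf{62} (2010), 975--993.

\bibitem{Cel98} J.~Cel, \emph{A generalization of Tietze's theorem on local convexity for open sets}, Bull. Soc. Roy. Sci. Li\`ege \textbf{67} (1998), 31--33.

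\bibitem{DolHu98} I.~V. Dolgachev and Y.~Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{87} (1998), 5--56.

\bibitem{GS82} V.~Guillemin and S.~Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. \textbf{67} (1982), 491--513.

\bibitem{GS84} V.~Guillemin and S.~Sternberg, \emph{A normal form for the moment map}, in: Differential Geometric Methods in Mathematical Physics, Reidel, Dordrecht, 1984, 161--175.

\bibitem{GS89} V.~Guillemin and S.~Sternberg, \emph{Birational equivalence in the symplectic category}, Invent. Math. \textbf{97} (1989), 485--522.

\bibitem{Liu26} Y.~Liu, \emph{Skeletons and toric extensions of maximally short complexity one spaces}, preprint, 2026, arXiv:2607.28837.

\bibitem{Mar85} C.-M. Marle, \emph{Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e symplectique}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{43} (1985), 227--251.

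\bibitem{Mol26} M.~Mol, \emph{On the chamber decomposition of a Hamiltonian torus action}, arXiv preprint, September 2026.

\bibitem{Res00} N.~Ressayre, \emph{The GIT-equivalence for $G$-line bundles}, Geom. Dedicata \textbf{81} (2000), 295--324.

\bibitem{Roc70} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, Princeton, 1970.

\bibitem{Thad96} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.

\end{thebibliography}

\end{document}
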